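\documentclass[a4paper,11pt,reqno]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{introTheorem}{Theorem \ref{thm_main}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\SF}{\mathcal{SF}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\sltwo}{\mathfrak{sl}_2}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\normord}[1]{{:}\,#1\,{:}}

\title{Irregularly twisted symplectic fermions as a Virasoro module:\\ A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

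\begin{abstract}
Feigin and Lentner have shown that the simple module of the symplectic fermions, twisted by an $\sltwo$-connection with a double pole and semisimple leading term, is a direct sum of Whittaker modules over the Virasoro algebra. We give a short and elementary proof.

\medskip

To leading order, the module is a semi-infinite wedge space, on which $L_1$ measures the charge and $L_0,L_{-1},\ldots$ multiply by power sums. The first fact produces the Whittaker vectors, and the second shows that their descendants form a basis. The argument needs no normal form of the connection, no character identity and no irreducibility theorem. It also yields the irreducibility of the summands and a recursion for the inverse isomorphism.
\end{abstract}

\tableofcontents

\section{Introduction}

\begin{quote}
\ldots\ all the states of negative energy are occupied except perhaps a few \ldots\\
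(Paul Dirac)
\end{quote}

\subsection{Twisted symplectic fermions, the background}

In \cite{FL24}, Feigin and Lentner propose to twist the modules of a vertex algebra by a connection $\dd+A$ on the formal punctured disc. A general definition has since been given by Iwane \cite{Iwa26}. For the symplectic fermions, the twisted modes generate a Clifford algebra $\SF_{\dd+A}$. The case studied in detail in \cite{FL24}, called Poisson order $1$ there, is
\begin{equation}\label{formula_connection}
\dd+A=\dd+\begin{pmatrix}\xi&0\\0&-\xi\end{pmatrix}z^{-2}
+\begin{pmatrix}\varepsilon&\tau^-\\-\tau^+&-\varepsilon\end{pmatrix}z^{-1}
+\sum_{r<0}A_rz^{-r-1},\qquad \xi\neq0,
\end{equation}
with arbitrary $A_r\in\sltwo$. The main result, \cite{FL24} Theorem 5.6, decomposes the simple induced module $\SF_{\dd+A}^{\leq0}$ into Whittaker modules over the Virasoro algebra.

The proof given there, which is the only one we know of, has four steps. The operators $L_n$ are expanded in terms of multiplications and derivations. From these formulas, Whittaker vectors are found for diagonal connections and then corrected for general ones. The map from the universal Whittaker modules is injective by an irreducibility theorem, \cite{LGZ11} Theorem 7. Finally, it is surjective by a character formula, which comes from the $q$-Vandermonde identity.

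Related results are known for other free fields. Tanabe shows in \cite{Tan17} Lemma 2.1 that Whittaker modules of the Heisenberg algebra remain simple over the Virasoro algebra, again using \cite{LGZ11}. Nagoya \cite{Nag26} decomposes irregular Verma modules of the Neveu--Schwarz algebra, tensored with a free fermion, by means of a filtration and a character identity.

\subsection{Content of this article}

We prove the theorem of Feigin and Lentner for all connections \eqref{formula_connection} at once:

\begin{introTheorem}
As a Virasoro representation, $\SF_{\dd+A}^{\leq0}$ is the direct sum of universal Whittaker modules generated by vectors $w_k$, $k\in\Z$, with
$$L_1w_k=\xi(k+\varepsilon)\,w_k,\qquad L_2w_k=\tfrac12\xi^2\,w_k,\qquad L_nw_k=0\quad(n\geq3).$$
\end{introTheorem}

In \cite{FL24} the first eigenvalue is printed as $\xi(k+\frac12\varepsilon)$. This is a slip in the evaluation of a constant, see Remark \ref{rem_constants}.

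Section \ref{sec_definitions} fixes the notation. In Section \ref{sec_structure} we pass to leading terms, using the filtration by total degree from \cite{FL24} Section 5.4. There, the leading term of $L_n$ for $n\leq0$ is described as a shift operator plus an operator that creates a pair of fermions. Our main observation is that these two are parts of a single shift: the associated graded module is the semi-infinite wedge space, and creating a pair means shifting a factor out of the Dirac sea.

In Section \ref{sec_Virasoro} we deduce the theorem from two short lemmas:
\begin{itemize}
\item The operator $L_1$ is triangular, and $w_k$ is its eigenvector of lowest degree for the eigenvalue $\xi(k+\varepsilon)$. The relation $[L_1,L_n]=(1-n)L_{n+1}$ then forces the other Whittaker conditions (Lemma \ref{lm_Whittaker}).
\item The leading terms of the descendants of $w_k$ are products of power sums with a Vandermonde determinant, so they form a basis (Lemma \ref{lm_basis}). This gives injectivity and surjectivity together.
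\end{itemize}
The second lemma is a classical part of the boson-fermion correspondence, see \cite{KR87} Lectures 4--6, and we include its proof. Power sums acting on alternating polynomials already occur in \cite{FL24} Section 5.5, for monomials in only one of the two fermions. Problem 5.11 there asks for a complete proof along such lines, and the present proof is one.

Beyond linear algebra, we use the standard bases of Clifford algebras and enveloping algebras, and two textbook facts on symmetric polynomials. No result of \cite{FL24} is assumed. In particular, the appendix verifies the Virasoro relations, which the statement of the theorem presupposes.

\section{Definitions}\label{sec_definitions}

\subsection{The twisted module}

Let $e^+,e^-$ be the standard basis of $\C^2$, with the symplectic form $(e^+,e^-)=1$. We write the connection \eqref{formula_connection} as $\dd+\sum_rA_rz^{-r-1}$ and put $C_r^{ab}=(A_re^a,e^b)$ for $a,b\in\{+,-\}$. This is symmetric in $a,b$, and
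$$C_r^{ab}=0\quad(r>1),\qquad C_1^{ab}=\xi\,\delta_{a,-b},\qquad C_0^{+-}=\varepsilon.$$

\begin{definition}
The Clifford algebra $\SF_{\dd+A}$ has generators $\psi_n^\pm$, $n\in\Z$, and relations
\begin{equation}\label{formula_Clifford}
\{\psi_m^a,\psi_n^b\}=m\,(e^a,e^b)\,\delta_{m+n,0}+C_{m+n}^{ab}.
\end{equation}
We denote by $\cM$ the module induced from a vector $v$ with $\psi_n^\pm v=0$ for all $n\geq1$.
\end{definition}

The modes with $n\geq1$ anticommute, so $\cM$ has a basis of \emph{ordered monomials}
$$\psi^-_{i_1}\cdots\psi^-_{i_p}\,\psi^+_{j_1}\cdots\psi^+_{j_q}\,v,\qquad
i_1<\cdots<i_p\leq0,\quad j_1<\cdots<j_q\leq0.$$
This is the module $\SF_{\dd+A}^{\leq0}$ of \cite{FL24}, where the induction is carried out in two stages. Each vector of $\cM$ is annihilated by $\psi_n^\pm$ for large $n$.

\subsection{Virasoro action}

The normally ordered product $\normord{\psi_i^a\psi_j^b}$ is $\psi_i^a\psi_j^b$ for $i<j$, is $-\psi_j^b\psi_i^a$ for $i>j$, and is the mean of the two for $i=j$. The Sugawara operators, written $L_n^{\dd+A}$ in \cite{FL24}, are
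\begin{equation}\label{formula_Sugawara}
L_n=\sum_{i+j=n}\normord{\psi_i^-\psi_j^+}+c_n,\qquad
c_n=\frac12\sum_{r+s=n}\left(C_r^{-+}C_s^{+-}-C_r^{--}C_s^{++}\right).
\end{equation}
The first sum is finite on each vector of $\cM$. These operators satisfy the Virasoro relations at central charge $-2$, see the appendix:
\begin{equation}\label{formula_Vir}
[L_m,L_n]=(m-n)L_{m+n}-\frac{m^3-m}{6}\,\delta_{m+n,0}.
\end{equation}
They do not depend on the choice of the symplectic basis $e^\pm$, so \eqref{formula_connection} covers every nonzero diagonalizable irregular term. Of the constants we only need
\begin{equation}\label{formula_constants}
c_1=\xi\varepsilon,\qquad c_2=\tfrac12\xi^2,\qquad c_n=0\quad(n\geq3).
\end{equation}

\begin{remark}\label{rem_constants}
The constants $c_n$ drop out of the left side of \eqref{formula_Vir}, so these relations determine them uniquely. This forces two corrections to the printed formulas of \cite{FL24}. First, Section 4.3 there has $c_1=\frac12\xi\varepsilon$, whereas the defining sum has two equal terms, $(r,s)=(0,1)$ and $(1,0)$, and gives $\xi\varepsilon$. This is the origin of the $\frac12\varepsilon$ in Theorem 5.6 there. Second, Lemma 4.3 there has a plus sign in front of $C^{--}C^{++}$. That sign has no effect on \eqref{formula_constants}.
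\end{remark}

\section{Structure of the twisted representation}\label{sec_structure}

\subsection{Leading terms of the fermions}

We set $\deg\psi_n^\pm=\frac12-n$. For $h\in\frac12\Z$, let $F_h$ and $F_{<h}$ be the spans of the ordered monomials of degree $\leq h$ and $<h$. These spaces are finite-dimensional, and zero for $h<0$. Put $\gr\cM=\bigoplus_hF_h/F_{<h}$. A vector in $F_h\setminus F_{<h}$ has \emph{degree} $h$, and its class in $F_h/F_{<h}$ is its \emph{leading term}. An operator has \emph{degree at most $g$} if it maps each $F_h$ to $F_{h+g}$. It then induces an operator of degree $g$ on $\gr\cM$, its \emph{symbol}.

\begin{lemma}\label{lm_fermions}
The operator $\psi_n^\pm$ has degree at most $\frac12-n$, and the symbols satisfy
\begin{equation}\label{formula_free}
\{\bar\psi_m^a,\bar\psi_n^b\}=\xi\,\delta_{a,-b}\,\delta_{m+n,1}.
\end{equation}
\end{lemma}
\begin{proof}
A pair $\psi_m^a\psi_n^b$ has degree $1-m-n$. If this is negative, then the scalar \eqref{formula_Clifford} is zero. Hence rewriting a product in terms of ordered monomials never increases the degree, which is the first claim. If $1-m-n$ is positive, then the scalar does not contribute to the symbol. If it is zero, then the scalar is $C_1^{ab}=\xi\delta_{a,-b}$.
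\end{proof}

These are the relations of charged free fermions, which have the following standard model. The \emph{semi-infinite wedge space} has the basis
$$\ket{k,\lambda}=x^{k-1+\lambda_1}\wedge x^{k-2+\lambda_2}\wedge x^{k-3+\lambda_3}\wedge\cdots,$$
where $k\in\Z$ is the \emph{charge} and $\lambda=(\lambda_1\geq\lambda_2\geq\cdots)$ is a partition. We write $\ket{k}=\ket{k,\emptyset}$. Let $\eta_r=x^r\wedge(-)$ insert the factor $x^r$, and let the contraction $\iota_r$ remove it, with the usual signs. Then
\begin{equation}\label{formula_wedge}
\bar\psi_n^-=\eta_{-n},\qquad \bar\psi_n^+=\xi\,\iota_{n-1}
\end{equation}
satisfy \eqref{formula_free}, and for $n\geq1$ they annihilate $\ket0=x^{-1}\wedge x^{-2}\wedge\cdots$. Applied to $\ket0$, an ordered monomial inserts a finite set of exponents $\geq0$ and removes a finite set of exponents $<0$. Up to a nonzero scalar, every basis wedge arises exactly once in this way. We may therefore \emph{identify $\gr\cM$ with the wedge space}, so that $v$ becomes $\ket0$ and the symbols act by \eqref{formula_wedge}.

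Inserting $x^r$ adds $r+\frac12$ to the degree, and removing it subtracts the same amount. So $\ket{k}$ has degree $\frac12+\frac32+\cdots+(|k|-\frac12)=\frac12k^2$, and
\begin{equation}\label{formula_degree}
\deg\ket{k,\lambda}=\tfrac12k^2+|\lambda|.
\end{equation}

\subsection{Leading terms of the Virasoro action}

For $m\neq0$, let $P_m=\sum_r\eta_{r+m}\iota_r$. This operator adds $m$ to the exponent of one factor of a wedge, and sums over the factors. Let $P_0$ be the charge, $P_0\ket{k,\lambda}=k\ket{k,\lambda}$.

\begin{lemma}\label{lm_symbol}
For every $n\in\Z$, the operator $L_n-c_n$ has degree at most $1-n$ and symbol $\xi P_{1-n}$.
\end{lemma}
\begin{proof}
Each summand $\normord{\psi_i^-\psi_j^+}$ has degree at most $1-n$. For $n\neq1$ the symbols of its two factors anticommute, so its symbol is $\xi\,\eta_{r+1-n}\iota_r$ with $r=j-1$. For $n=1$ the symbol of the sum is $\xi$ times $\sum_{r\geq0}\eta_r\iota_r-\sum_{r<0}\iota_r\eta_r$. This counts the exponents $\geq0$ that are present minus the exponents $<0$ that are absent, which is the charge.
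\end{proof}

\section{Structure as a Virasoro module}\label{sec_Virasoro}

\subsection{Whittaker vectors}

A \emph{Whittaker vector} of type $(a_1,a_2)$ is a vector $w$ with $L_1w=a_1w$, $L_2w=a_2w$ and $L_nw=0$ for $n\geq3$, see \cite{OW09}. The \emph{universal Whittaker module} $M_{(a_1,a_2)}$ is induced from such a vector, here at central charge $-2$. By the Poincar\'e--Birkhoff--Witt theorem it has the basis
\begin{equation}\label{formula_PBW}
L_{1-\mu_1}\cdots L_{1-\mu_l}\,w,\qquad \mu=(\mu_1\geq\cdots\geq\mu_l\geq1),\quad l\geq0.
\end{equation}

\begin{lemma}\label{lm_Whittaker}
For each $k\in\Z$ there is a Whittaker vector $w_k\in\cM$ of type $\left(\xi(k+\varepsilon),\frac12\xi^2\right)$ with leading term $\ket{k}$.
\end{lemma}
\begin{proof}
Put $h=\frac12k^2$ and $T=L_1-\xi(k+\varepsilon)$. By Lemma \ref{lm_symbol} and \eqref{formula_constants}, $T$ preserves the filtration and has the diagonal symbol $\xi(P_0-k)$. By \eqref{formula_degree}, the only basis wedge of charge $k$ and degree $\leq h$ is $\ket{k}$, and its degree is $h$. Hence $T$ is invertible on $F_{<h}$, and its kernel on $F_h$ is spanned by a vector $w_k$ with leading term $\ket{k}$.

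For $n\geq2$ the vector $u_n=(L_n-c_n)w_k$ lies in $F_{h+1-n}\subset F_{<h}$. In particular it is zero for large $n$. Since $Tw_k=0$ and $c_{n+1}=0$, we have
$$Tu_n=[L_1,L_n]\,w_k=(1-n)\,u_{n+1}.$$
As $T$ is injective on $F_{<h}$, descending induction gives $u_n=0$ for all $n\geq2$. By \eqref{formula_constants} this is the claim.
\end{proof}

\begin{example}
We always have $w_0=v$ and $w_1=\psi_0^-v$. For $k=2$ the off-diagonal part of the connection becomes visible. If $\varepsilon=0$ and there are no regular terms, then
$$w_2=\psi_{-1}^-\psi_0^-v+\frac{\tau^-}{2\xi}\left(\psi_0^-\psi_0^++\tfrac12\right)v.$$
\end{example}

\subsection{Power sums}

We recall two facts about complex polynomials in $x_1,\ldots,x_t$, see \cite{Mac95} Sections I.2 and I.3. The alternating polynomials are exactly the products of the Vandermonde determinant with symmetric polynomials. The symmetric polynomials are freely generated by the power sums $p_m=x_1^m+\cdots+x_t^m$, $1\leq m\leq t$. For a partition $\mu$ with $l$ parts we write $p_\mu=p_{\mu_1}\cdots p_{\mu_l}$ and $P_\mu=P_{\mu_1}\cdots P_{\mu_l}$.

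\begin{lemma}\label{lm_basis}
For $k\in\Z$ and $t\geq1$, the vectors $P_\mu\ket{k}$ with $|\mu|=t$ form a basis of the span of the wedges $\ket{k,\lambda}$ with $|\lambda|=t$.
\end{lemma}
\begin{proof}
For $|\lambda|\leq t$, the wedge $\ket{k,\lambda}$ differs from $\ket{k}$ only in its first $t$ factors. We identify it with the alternating polynomial
$$\Delta_\lambda=\det\big(x_j^{\,t-i+\lambda_i}\big)_{1\leq i,j\leq t},$$
so that $\ket{k}$ becomes the Vandermonde determinant $\Delta_\emptyset$.

Apply $P_m$ to $\ket{k,\lambda}$, where $m\geq1$ and $|\lambda|+m\leq t$. A factor in position $i>t$ contributes zero: we have $i-m>|\lambda|$, so the new exponent $k-i+m$ already occurs in position $i-m$. On the first $t$ factors, adding $m$ to each exponent in turn is multiplication of the determinant by $p_m$. Hence $P_\mu\ket{k}$ is identified with $p_\mu\Delta_\emptyset$ for $|\mu|=t$.

The $\Delta_\lambda$ with $|\lambda|=t$ are the monomial basis of the homogeneous alternating polynomials of degree $\binom t2+t$. By the two facts above, the $p_\mu\Delta_\emptyset$ with $|\mu|=t$ are a basis of the same space.
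\end{proof}

\subsection{Main theorem}

\begin{theorem}\label{thm_main}
For every connection \eqref{formula_connection}, the Whittaker vectors $w_k$ define an isomorphism of Virasoro representations
$$\bigoplus_{k\in\Z}M_{\left(\xi(k+\varepsilon),\,\frac12\xi^2\right)}\;\xrightarrow{\ \sim\ }\;\cM=\SF_{\dd+A}^{\leq0}.$$
\end{theorem}
\begin{proof}
The homomorphism exists by Lemma \ref{lm_Whittaker}. It sends the bases \eqref{formula_PBW} to the vectors $L_{1-\mu_1}\cdots L_{1-\mu_l}w_k$. For $m\geq1$, a constant does not affect a symbol of degree $m$, so $L_{1-m}$ has symbol $\xi P_m$ by Lemma \ref{lm_symbol}. Our vectors therefore have the leading terms $\xi^lP_\mu\ket{k}$, and by Lemma \ref{lm_basis} these form a basis of $\gr\cM$. By induction on the degree, the vectors themselves form a basis of $\cM$.
\end{proof}

\subsection{Consequences}

The irreducibility of the summands, which is an input in \cite{FL24}, now follows by the usual argument with a vector of minimal degree, compare \cite{Nag26} Section 2.

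\begin{corollary}
The summands in Theorem \ref{thm_main} are irreducible and pairwise non-isomorphic.
\end{corollary}
\begin{proof}
By the previous proof, all leading terms in the $k$-th summand have charge $k$. So $\xi(k+\varepsilon)$ is the only eigenvalue of $L_1$ on it, and this distinguishes the summands.

In a nonzero submodule of the $k$-th summand, choose $u\neq0$ of minimal degree $\frac12k^2+t$, with leading term $\bar u$. Minimality gives $(L_n-c_n)u=0$ for $n\geq2$, so $P_{-m}\bar u=0$ for $m\geq1$. For the bilinear form in which the basis wedges are orthonormal, $\iota_r$ is the transpose of $\eta_r$, and hence $P_{-m}$ is the transpose of $P_m$. Thus $\bar u$ is orthogonal to all $P_\mu\ket{k}$ with $\mu\neq\emptyset$. Lemma \ref{lm_basis} forces $t=0$, so $u$ is a multiple of the generator $w_k$.
\end{proof}

\begin{remark}
The proof also computes the inverse isomorphism. Expand the Schur polynomial $\Delta_\lambda/\Delta_\emptyset$ in $|\lambda|$ variables as $\sum_\mu b_{\lambda\mu}p_\mu$. Then
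$$\sum_\mu b_{\lambda\mu}\,\xi^{-l}\,L_{1-\mu_1}\cdots L_{1-\mu_l}\,w_k,\qquad l=l(\mu),$$
has leading term $\ket{k,\lambda}$. Subtracting a combination of these vectors lowers the degree of any given element of $\cM$, and after finitely many steps we obtain its preimage.
\end{remark}

\section{Appendix: The Virasoro relations}

The Virasoro action is due to \cite{FL24} Lemma 4.3, and \cite{Iwa26} Proposition 3.11 gives a version for general vertex algebras. Because the constants matter for Remark \ref{rem_constants}, we verify \eqref{formula_Vir} directly. By antisymmetry we may assume $m\geq n$.

Extend $e^\pm\mapsto\psi_i^\pm$ linearly to $e\mapsto\psi_i(e)$, and put $B_r(i)=A_r+i\,\delta_{r,0}\,\mathrm{id}$. Let $\theta(y)$ be $0,\frac12,1$ for $y<0$, $y=0$, $y>0$. Since $(A_re,f)=-(e,A_rf)$, we have
\begin{align*}
\{\psi_i(e),\psi_j(f)\}&=(B_{i+j}(i)e,f)=-(e,B_{i+j}(j)f),\\
\psi_i(e)\psi_j(f)&=\normord{\psi_i(e)\psi_j(f)}+\theta(i-j)\,\{\psi_i(e),\psi_j(f)\}.
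\end{align*}
The sum $Q_n(e,f)=\sum_{i+j=n}\normord{\psi_i(e)\psi_j(f)}$ is alternating in $e,f$, hence equal to $(f,e)(L_n-c_n)$. Moreover
$$c_n=\frac12\sum_{r+s=n}(A_re^-,A_se^+)=\frac14\sum_{r+s=n}\operatorname{tr}(A_rA_s).$$
In particular, $L_n$ is independent of the symplectic basis.

The identities $[XY,Z]=X\{Y,Z\}-\{X,Z\}Y$ and $f=(f,e^-)e^+-(f,e^+)e^-$ give
$$[L_m,\psi_i(e)]=-\sum_r\psi_{i+m-r}\big(B_r(i)e\big),$$
and therefore
$$[L_m,L_n]=-\sum_{i+j=n}\Big(\sum_r\psi_{i+m-r}\big(B_r(i)e^-\big)\,\psi_j^+
+\sum_s\psi_i^-\,\psi_{j+m-s}\big(B_s(j)e^+\big)\Big).$$
We split each product into its normally ordered part and a scalar. On a given vector, only finitely many of the normally ordered parts are nonzero. Those containing $A_r$ add up to $-Q_{m+n-r}(A_re^-,e^+)-Q_{m+n-r}(e^-,A_re^+)=0$. The others add up to
$$-\sum_{i+j=m+n}\big((i-m)+(j-m)\big)\normord{\psi_i^-\psi_j^+}=(m-n)(L_{m+n}-c_{m+n}).$$
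The scalars add up to
$$\sum_{i+j=n}\ \sum_{r+s=m+n}\big(B_r(i)e^-,B_s(j)e^+\big)\,\big[\theta(i-j+m-r)-\theta(i-j+n-r)\big].$$
This sum is finite, because only $r,s\leq1$ contribute and the square bracket vanishes for large $|i|$. We sort it by the degree in $A$.
\begin{enumerate}
\item[a)] \emph{Quadratic terms.} For every integer $y$ we have $\sum_i[\theta(2i+y+1)-\theta(2i+y)]=\frac12$. By telescoping, the square bracket sums over $i$ to $\frac12(m-n)$. The contribution is $(m-n)c_{m+n}$.
\item[b)] \emph{Linear terms.} Put $\sigma=\sum_i i\,[\theta(2i+m-n)-\theta(2i)]$. The scalar part of $B_0(i)$ contributes $\sigma\,(e^-,A_{m+n}e^+)$. Using $\theta(-y)=1-\theta(y)$, the scalar part of $B_0(j)$ contributes $\sigma\,(A_{m+n}e^-,e^+)$. These cancel.
\item[c)] \emph{Terms without $A$.} These require $r=s=0$, so $n=-m$. They contribute
$$\sum_{-m<i<0}i(i+m)=-\frac{m^3-m}{6}.$$
\end{enumerate}
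Adding a) and c) to the normally ordered part gives \eqref{formula_Vir}. \qed

\end{document}
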